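\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathscr E}
\newcommand{\I}{\mathscr I}
\newcommand{\D}{\mathscr D}
\newcommand{\OU}{\mathscr L}
\newcommand{\HH}{\mathcal H}
\newcommand{\SG}{\mathcal S}
\newcommand{\Q}{\mathcal Q}
\newcommand{\m}{\mathsf m}
\newcommand{\PP}{\mathsf P}
\newcommand{\W}{\mathrm W_2}
\newcommand{\ig}[1]{\int_{\R^d}#1\,d\gamma}

\title{Sharp improvements of the logarithmic Sobolev inequality\\ for sub-Gaussian measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We improve the Gaussian logarithmic Sobolev inequality, uniformly in the dimension, for measures whose one-dimensional marginals are sub-Gaussian with variance proxy $K$. The stability constant is optimal for $K\le1$ and for $K\ge4+2\sqrt2$; in the second range it equals $1/K$. Under an exponential moment condition the constant in the inequality cannot be improved, and we find the optimal rate of stability.
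\end{abstract}

\noindent\emph{Keywords:} logarithmic Sobolev inequality, stability, optimal constant, sub-Gaussian measure, Ornstein--Uhlenbeck flow, Gaussian mixture.\\
\emph{2020 MSC:} 39B62, 60E15, 94A17.

\section{Introduction}\label{Sec:Intro}

\subsection{Main results}

For $d\ge1$ and $s\ge0$, let $\gamma_s$ be the centred Gaussian measure on $\R^d$ with covariance $s\,\mathrm{Id}$. The same symbol denotes its density when $s>0$. We write $\gamma=\gamma_1$, and $\|\cdot\|$ for the norm of $\mathrm L^2(\R^d,d\gamma)$. To each function $u$ in
\[
\HH:=\big\{u\in\mathrm H^1(\R^d,d\gamma)\,:\,\|u\|=1\big\}
\]
we associate the probability measure $d\mu_u:=u^2\,d\gamma$. The \emph{logarithmic Sobolev inequality} of L.~Gross~\cite{Gross} states that the \emph{deficit} is nonnegative:
\begin{equation}\label{LSI}\tag{LSI}
\delta[u]:=\|\nabla u\|^2-\frac12\ig{u^2\log u^2}\ge0\quad\forall\,u\in\HH\,.
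\end{equation}
The deficit vanishes exactly when $\mu_u$ is a translate of $\gamma$, see~\cite{Carlen}. We are interested in \emph{improved inequalities}
\begin{equation}\label{Improved}
\delta[u]\ge\eta\,\|\nabla u\|^2
\end{equation}
on classes of centred measures. G.~Brigati, J.~Dolbeault and N.~Simonov proved in~\cite[Theorem~1]{BDS} that~\eqref{Improved} holds with an explicit $\eta>0$, depending on $\varepsilon$ and $\mathrm C$, if $\mu=\mu_u$ satisfies
\begin{equation}\label{Tail}
\int_{\R^d}x\,d\mu=0\quad\mbox{and}\quad\iint_{\R^d\times\R^d}e^{\varepsilon\,|x-y|^2}\,d\mu(x)\,d\mu(y)\le\mathrm C\,.
\end{equation}

We replace~\eqref{Tail} by a condition on one-dimensional marginals and look for the best constant. For $K>0$, let $\SG_K$ be the set of the probability measures $\mu$ on $\R^d$ such that
\[
\int_{\R^d}e^{\xi\cdot x}\,d\mu(x)\le e^{K|\xi|^2/2}\quad\forall\,\xi\in\R^d\,.
\]
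Such measures are centred and their covariance is at most $K\,\mathrm{Id}$. With $K_0:=4+2\sqrt2\approx6.83$, let
\[
\eta(K):=\begin{cases}
\dfrac{1-K+K\log K}{(1-K)^2}&\mbox{if}\quad0<K<1\,,\\[10pt]
\dfrac1K\Big(\sqrt{2\,(K+1)}-\dfrac{K+5}4\Big)&\mbox{if}\quad1\le K<K_0\,,\\[10pt]
\dfrac1K&\mbox{if}\quad K\ge K_0\,.
\end{cases}
\]
We have $\eta(1)=1/2$, and $\eta(K)\ge1/(K+1)$ for all $K\ge1$.

\begin{theorem}\label{Thm:Main}
Let $d\ge1$ and $K>0$. If $u\in\HH$ and $\mu_u\in\SG_K$, then
\[
\big(1-\eta(K)\big)\,\|\nabla u\|^2\ge\frac12\ig{u^2\log u^2}\,.
\]
If $K\le1$ or $K\ge K_0$, the constant $\eta(K)$ is optimal in every dimension.
\end{theorem}

Condition~\eqref{Tail} implies that $\mu\in\SG_K$ with $K=(1+2\log\mathrm C)/(2\,\varepsilon)$, see Lemma~\ref{Lem:Tail}. Hence Theorem~\ref{Thm:Main} contains~\cite[Theorem~1]{BDS}. The converse implication holds only with constants that depend on $d$. Indeed,~\eqref{Tail} forces $2\,\varepsilon\int|x|^2\,d\mu\le\log\mathrm C$, so that for given $\varepsilon$ and $\mathrm C$ it excludes $\gamma$ itself when $d$ is large. By contrast, products of measures of $\SG_K$ belong to $\SG_K$.

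For $1<K<K_0$ we do not determine the optimal constant. Proposition~\ref{Prop:Upper} gives an upper bound which is close to $\eta(K)$. It also shows that the value $1/K$ fails in large dimensions when $1<K<K_\star\approx4.92$, so that some threshold on $K$ is unavoidable.

The same proof gives an inequality with no assumption on $u$.

\begin{theorem}\label{Thm:W2}
Let $d\ge1$ and $K\ge K_0$. With $\W$ the quadratic Wasserstein distance, we have
\[
\|\nabla u\|\le\sqrt{K\,\delta[u]}+\frac12\,\inf_{\nu\in\SG_K}\W(\mu_u,\nu)\quad\forall\,u\in\HH\,,
\]
and neither of the coefficients $\sqrt K$ and $1/2$ can be lowered. If $1\le K<K_0$, the inequality holds with $\sqrt{(K+1)\,\delta[u]}$ as the first term of the right-hand side.
\end{theorem}

It is asked in~\cite{BDS} whether an exponential moment can replace~\eqref{Tail}, and what happens between second moments and Gaussian tails. We show that a bound on $\int e^{\Theta(|x|)}\,d\mu_u$ yields~\eqref{Improved} if and only if $\Theta$ grows at least quadratically. For centred measures with small deficit $\delta=\delta[u]$, Theorem~\ref{Thm:W2} gives instead
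\begin{equation}\label{Rates}
\|\nabla u\|^2\le C\,\delta\,\log(1/\delta)\qquad\mbox{and}\qquad\|\nabla u\|^2\le C\,\Big(\frac\delta{\log(1/\delta)}\Big)^{1-2/q}
\end{equation}
under a bound on an exponential moment and on a moment of order $q>2$, respectively. Both rates are optimal.

\medskip The proof makes no use of a Poincar\'e inequality. We work with a modified entropy $\D_k$, which is equal to the entropy on $\SG_k$. This functional is convex, and it obeys a differential inequality when $k$ increases while the Ornstein--Uhlenbeck flow is run backward. We view $\mu_u$ as the law of the endpoint of a reweighted Brownian path, and evaluate $\D_k$ on one increment of the path conditioned on another one. A suitable choice of the lengths of the two increments makes all intermediate Fisher informations cancel.

The introduction ends with some references. Section~\ref{Sec:Prelim} deals with $\D_k$. Theorems~\ref{Thm:Main} and~\ref{Thm:W2} are proved in Section~\ref{Sec:Proof}, and moment conditions are studied in Section~\ref{Sec:More}.

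\subsection{A short review of the literature}

We refer to~\cite{BDSreview} for a survey of stability in~\eqref{LSI}. Without any constraint, the deficit controls the squared $\mathrm L^2$ distance to the optimizers with a dimension-free constant~\cite{DEFFL}; see~\cite{DS} for a study of the best constant. It does not control the $\mathrm H^1$ distance or the Wasserstein distance~\cite{Kim,IK,ELS}. The counter-examples in these papers put a small mass far from the origin, and our test functions are of the same type. Estimates in strong norms are known if the second moment is at most $d$~\cite{BGRS,DT}, if the covariance is at most the identity~\cite{ELS}, or under a fourth moment bound~\cite{Indrei1}. None of them is linear in $\|\nabla u\|^2$. For stability in $\mathrm W^{1,1}$, see~\cite{Indrei2}.

The closest results to ours are~\cite{FIL} and~\cite{BDS}. M.~Fathi, E.~Indrei and M.~Ledoux proved~\eqref{Improved} with $\eta=(1-K+K\log K)/(1-K)^2$ when $\mu_u$ is centred and satisfies the Poincar\'e inequality $\mathrm{Var}_{\mu_u}(\varphi)\le K\int|\nabla\varphi|^2\,d\mu_u$. By Theorem~\ref{Thm:Main}, the same constant is valid on $\SG_K$ for $K\le1$, although such measures may have disconnected supports. It is not valid for large $K$. In~\cite{BDS}, the result of~\cite{FIL} is combined with the Poincar\'e inequalities of~\cite{CCN} for Gaussian convolutions and with the method of~\cite{BE}.

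Several of our tools have a history. Measuring the deficit by the proximity to Gaussian mixtures, possibly in relative entropy, was proposed by R.~Eldan, J.~Lehec and Y.~Shenfeld in~\cite{ELS}. Up to explicit terms, $\D_k$ is such a relative entropy, and it is also the Lagrangian of the quadratic rate--distortion problem~\cite{Berger}. Its equality with the entropy on $\SG_k$ is a dual form of the classical bound of a sub-Gaussian correlation by a mutual information, see~\cite{XR}. The reweighted Brownian path is the F\"ollmer process, which was applied to~\eqref{LSI} in~\cite{Lehec,ELS}. Conditioning one block of variables on another in order to produce a mixture is the idea behind entropic proofs of finite de Finetti theorems, as in~\cite{GK}. As far as we know, Lemma~\ref{Lem:Flow} and its use in Section~\ref{Sec:Path} are new.

\section{A modified entropy and two monotonicity properties}\label{Sec:Prelim}

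\subsection{Entropy, Fisher information and the Ornstein--Uhlenbeck flow}

A \emph{density} is always a probability density with respect to $\gamma$. We call it \emph{regular} if it is smooth, bounded together with all its derivatives, and bounded from below by a positive constant. For a density $h$, let
\[
\E[h]:=\ig{h\log h}\,,\quad\I[h]:=4\,\big\|\nabla\sqrt h\big\|^2\,,\quad\m[h]:=\ig{z\,h(z)}\,,
\]
so that $4\,\delta[u]=\I[u^2]-2\,\E[u^2]$. Recall that $u\in\mathrm H^1(\R^d,d\gamma)$ if and only if $w:=u\sqrt\gamma$ is in $\mathrm H^1(\R^d,dx)$ and $M:=\int|x|^2\,w^2\,dx$ is finite, with equivalent norms. For $u\in\HH$,
\begin{equation}\label{Euclid}
\I[u^2]=4\int_{\R^d}|\nabla w|^2\,dx+M-2\,d\,,\quad2\,\E[u^2]=2\int_{\R^d}w^2\log w^2\,dx+M+d\log(2\pi)\,.
\end{equation}

Let $\OU:=\Delta-z\cdot\nabla$. It is convenient to index the semigroup $e^{t\OU}$ by $r=e^{-2t}\in(0,1]$:
\[
\PP_rh(z):=\int_{\R^d}h\big(\sqrt r\,z+\sqrt{1-r}\,y\big)\,d\gamma(y)\,.
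\]
If $h$ is regular, so is $\PP_rh$, and
\begin{equation}\label{OUid}
\partial_r\PP_rh=-\frac1{2\,r}\,\OU\PP_rh\,,\quad\frac d{dr}\,\E[\PP_rh]=\frac1{2\,r}\,\I[\PP_rh]\,,\quad\m[h]=\ig{\nabla h}\,.
\end{equation}

\subsection{The modified entropy}

For $k>0$, let $\Q_k$ be the set of the finite convex combinations of the functions $z\mapsto e^{\xi\cdot z-k|\xi|^2/2}$, $\xi\in\R^d$. If $q\in\Q_k$, then $q\,\gamma_k$ is a mixture of translates of $\gamma_k$. For a regular density $h$, we define
\[
\D_k[h]:=\inf_{q\in\Q_k}\ig{h\,\log\frac hq}\,.
\]
Since $1\in\Q_k$ and $q(z)\le e^{|z|^2/(2k)}$ for all $q\in\Q_k$, we have
\begin{equation}\label{Dbounds}
\E[h]-\frac1{2\,k}\ig{|z|^2\,h}\le\D_k[h]\le\E[h]\,.
\end{equation}
The sub-Gaussian condition enters through the following lemma.

\begin{lemma}\label{Lem:SG}
If $h$ is a regular density, $k>K>0$ and $\nu\in\SG_K$, then
\[
2\,\E[h]\le2\,\D_k[h]+\frac{\W^2(h\,\gamma,\nu)}{k-K}\,.
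\]
\end{lemma}
\begin{proof}
Take $q(x)=\sum_ip_i\,e^{\xi_i\cdot x-k|\xi_i|^2/2}$ in $\Q_k$ and let $\tilde q(y):=\sum_ip_i\,e^{\xi_i\cdot y-K|\xi_i|^2/2}$. Young's inequality $2\,\xi\cdot(x-y)\le(k-K)\,|\xi|^2+|x-y|^2/(k-K)$ gives
\[
2\log q(x)\le2\log\tilde q(y)+\frac{|x-y|^2}{k-K}\,.
\]
We integrate against an optimal coupling of $h\,\gamma$ and $\nu$, use $\int\log\tilde q\,d\nu\le\log\int\tilde q\,d\nu\le0$, and take the supremum over $q$.
\end{proof}

\subsection{An estimate along the flow}

\begin{lemma}\label{Lem:Flow}
Let $h$ be a regular density, $1<k_0<k_1$, and let $r:[k_0,k_1]\to(0,1]$ be of class $C^1$. With
\[
h_k:=\PP_{r(k)}h\quad\mbox{and}\quad\beta:=\frac{r'}{2\,r}+\frac1{2\,(k-1)}\,,
\]
we have
\[
2\,\D_{k_1}[h_{k_1}]-2\,\D_{k_0}[h_{k_0}]\le\int_{k_0}^{k_1}(k-1)\Big(\beta^2\,\I[h_k]-\big(\beta-\tfrac1k\big)^2\,\big|\m[h_k]\big|^2\Big)\,dk\,.
\]
\end{lemma}
\begin{proof}
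Write $t=k-1$ and $\m=\m[h_k]$. Take any element of $\Q_{k_0}$, with weights $p_i$ and vectors $\xi_i(k_0)$. We keep the weights fixed and move the vectors according to
\[
\xi_i'=-\frac{\xi_i}{2\,t}+\omega\,,\quad\mbox{where}\quad\omega:=\frac{k\,\beta-1}{k^2}\,\m\,.
\]
This defines $q_k(z):=\sum_ip_i\,e^{\xi_i(k)\cdot z-k|\xi_i(k)|^2/2}\in\Q_k$. Let $\ell:=\log q_k$. For fixed $z$, denote by $\langle\cdot\rangle$ the average over $i$ with weights proportional to the terms of this sum. Then $\nabla\ell=\langle\xi\rangle$ and $\Delta\ell+|\nabla\ell|^2=\langle|\xi|^2\rangle$. Since $\frac k{2t}-\frac12=\frac1{2t}$, we find
\[
\partial_k\ell=\big\langle\xi'\cdot(z-k\,\xi)\big\rangle-\frac12\,\big\langle|\xi|^2\big\rangle=\frac1{2\,t}\,\big(\OU\ell+|\nabla\ell|^2\big)+\omega\cdot(z-k\,\nabla\ell)\,.
\]
The functions $\ell$ and $\partial_k\ell$ grow at most linearly in $z$, and the derivatives of $\ell$ in $z$ are bounded. We can therefore differentiate under the integral and integrate by parts. Set $V:=\nabla\log h_k$ and $\lambda:=\frac{r'}{2r}-\frac1{2t}=\beta-\frac1t$. By~\eqref{OUid},
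\begin{align*}
2\,\frac d{dk}\ig{\ell\,h_k}&=\ig{\Big(\frac1t\,|\nabla\ell|^2+2\,\nabla\ell\cdot(\lambda\,V-k\,\omega)\Big)\,h_k}+2\,\omega\cdot\m\\
&\ge-\,t\ig{|\lambda\,V-k\,\omega|^2\,h_k}+2\,\omega\cdot\m\\
&=-\,t\,\lambda^2\,\I[h_k]+2\,(1+t\,k\,\lambda)\,\omega\cdot\m-t\,k^2\,|\omega|^2\\
&=-\,t\,\lambda^2\,\I[h_k]+t\,\big(\beta-\tfrac1k\big)^2\,|\m|^2\,,
\end{align*}
where the last line uses $1+t\,k\,\lambda=t\,(k\,\beta-1)$. We also have $2\,\frac d{dk}\E[h_k]=(2\,\beta-\frac1t)\,\I[h_k]$, and $2\,\beta-\frac1t+t\,\lambda^2=t\,\beta^2$. Hence
\[
2\,\frac d{dk}\ig{h_k\log\frac{h_k}{q_k}}\le t\,\beta^2\,\I[h_k]-t\,\big(\beta-\tfrac1k\big)^2\,|\m|^2\,.
\]
It remains to integrate over $[k_0,k_1]$ and to take the infimum over $q_{k_0}$.
\end{proof}

\subsection{Conditioning}\label{Sec:Cond}

The negative term in Lemma~\ref{Lem:Flow} vanishes for centred densities. To benefit from it, we apply the lemma to conditional laws. Fix a regular density $f$. For $s\in[0,1]$, let
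\[
F_s(y):=\int_{\R^d}f(y+x)\,d\gamma_{1-s}(x)\quad\mbox{and}\quad g(s):=\int_{\R^d}\frac{|\nabla F_s|^2}{F_s}\,d\gamma_s\,.
\]
The function $g$ is continuous, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{gbound}
0\le g(s)\le g(1)=\I[f]\,.
\end{equation}
For $r>0$ and $s\ge0$ with $r+s\le1$, we define
\[
f_{r,s,y}(z):=\frac{F_{r+s}(y+\sqrt r\,z)}{F_s(y)}\quad\mbox{and}\quad\Phi(k,r,s):=2\int_{\R^d}\D_k[f_{r,s,y}]\,F_s(y)\,d\gamma_s(y)\,.
\]
If the law of a Brownian motion $B$ is reweighted by $f(B_1)$, then $F_s\,\gamma_s$ is the law of $B_s$, and $f_{r,s,y}$ is the density of $(B_{r+s}-B_s)/\sqrt r$ given $B_s=y$. We shall only use the explicit formulas.

The densities $f_{r,s,y}$ are regular, with bounds which are uniform in $y$. By dominated convergence, the infimum in $\D_k$ can be restricted to the sequence $(q_j)_{j\ge1}$ of the elements of $\Q_k$ with rational parameters. Thus $y\mapsto\D_k[f_{r,s,y}]$ is measurable. It is bounded by~\eqref{Dbounds}, so $\Phi$ is well defined.

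\begin{lemma}\label{Lem:Phi}
The function $\Phi$ has the following properties.
\begin{enumerate}
\item[\rm(i)] $\Phi(k,1,0)=2\,\D_k[f]$ and $\Phi(k,r,s)\le r\,g(1)$.
\item[\rm(ii)] $\Phi(k,r,s')\le\Phi(k,r,s)$ if $0\le s'\le s\le1-r$.
\item[\rm(iii)] Let $s\in[0,1)$, $1<k_0<k_1$, and let $r:[k_0,k_1]\to(0,1-s]$ be of class $C^1$. With $\psi(k):=\sqrt{(k-1)\,r(k)}$, we have
\[
\Phi\big(k_1,r(k_1),s\big)-\Phi\big(k_0,r(k_0),s\big)\le\int_{k_0}^{k_1}\Big((\psi')^2\,g(r+s)-\big(\psi'-\tfrac\psi k\big)^2\,g(s)\Big)\,dk\,.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
From $\gamma_r*\gamma_s=\gamma_{r+s}$ and $\m[f_{r,s,y}]=\sqrt r\,\nabla F_s(y)/F_s(y)$, we obtain
\begin{equation}\label{Averages}
\int_{\R^d}\I[f_{r,s,y}]\,F_s\,d\gamma_s(y)=r\,g(r+s)\,,\quad\int_{\R^d}\big|\m[f_{r,s,y}]\big|^2\,F_s\,d\gamma_s(y)=r\,g(s)\,.
\end{equation}
Property (i) follows from $f_{1,0,0}=f$ and from~\eqref{Dbounds},~\eqref{LSI},~\eqref{Averages} and~\eqref{gbound}.

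For (iii), notice that $f_{r,s,y}=\PP_{r/(1-s)}f_{1-s,s,y}$. We apply Lemma~\ref{Lem:Flow} to $f_{1-s,s,y}$ and to the function $r/(1-s)$, for which $\beta=\psi'/\psi$. An integration in $y$ using~\eqref{Averages} gives the result.

To prove (ii), we first check that for any probability measure $\pi$ on $\R^d$,
\begin{equation}\label{Jensen}
\D_k\big[\bar f\,\big]\le\int_{\R^d}\D_k[f_{r,s,y}]\,d\pi(y)\,,\quad\mbox{where}\quad\bar f:=\int_{\R^d}f_{r,s,y}\,d\pi(y)\,.
\end{equation}
Let $a_j(y):=\int f_{r,s,y}\log(f_{r,s,y}/q_j)\,d\gamma$. Given $N\ge1$, let $j(y)$ be the first index which minimizes $a_j(y)$ among $1,\dots,N$. Then $\bar q:=\int q_{j(y)}\,d\pi(y)$ belongs to $\Q_k$. As $(a,b)\mapsto a\log(a/b)$ is convex,
\[
\D_k\big[\bar f\,\big]\le\ig{\bar f\,\log\frac{\bar f}{\bar q}}\le\int_{\R^d}\min_{j\le N}a_j(y)\,d\pi(y)\,,
\]
and~\eqref{Jensen} follows by monotone convergence. Now let $s'<s$ and
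\[
d\pi_{y'}(y):=\frac{F_s(y)}{F_{s'}(y')}\,\gamma_{s-s'}(y-y')\,dy\,.
\]
By the semigroup property, $\pi_{y'}$ is a probability measure, $\int f_{r,s,y}\,d\pi_{y'}(y)=f_{r,s',y'}$, and $\int\pi_{y'}\,F_{s'}(y')\,d\gamma_{s'}(y')=F_s\,\gamma_s$. We apply~\eqref{Jensen} with $\pi=\pi_{y'}$ and integrate against $F_{s'}\,\gamma_{s'}$.
\end{proof}

\section{Proofs of Theorems~\ref{Thm:Main} and~\ref{Thm:W2}}\label{Sec:Proof}

The argument has three steps:
\begin{enumerate}
\item a bound on $\D_K$ by the Fisher information, obtained by following $\Phi$ along a path,
\item the passage from $\D_K$ to the entropy, completed by a dilation when $K<1$,
\item the construction of test functions.
\end{enumerate}

\subsection{A path in two pieces}\label{Sec:Path}

\begin{proposition}\label{Prop:Key}
If $f$ is a regular density and $1<\kappa<K$, then
\[
2\,\D_K[f]\le c(K,\kappa)\,\I[f]\,,\quad\mbox{where}\quad c(K,\kappa):=\frac{\kappa-1}{2\,\kappa}+\frac{\big(\sqrt{K-1}-\sqrt{(\kappa-1)/2}\,\big)^2}{K-\kappa}\,.
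\]
In particular, $2\,\D_K[f]\le\big(1-\eta(K)\big)\,\I[f]$ for all $K>1$.
\end{proposition}
\begin{proof}
Let $G:=g(1)-g$, which is nonnegative by~\eqref{gbound}.

\smallskip\noindent\emph{First piece: $r$ goes from $0$ to $1/2$, with $s=1-r$.} On $[1,\kappa]$, take $r(k)=\frac{k-1}{2(\kappa-1)}$. Then $\psi$ is proportional to $k-1$, and
\[
(\psi')^2=r'\,,\quad\big(\psi'-\tfrac\psi k\big)^2=\frac{r'}{k^2}\,.
\]
For $1\le i\le N$, let $k_i:=1+(\kappa-1)\,i/N$, $r_i:=i/(2N)$ and $s_i:=1-r_i$. We use Lemma~\ref{Lem:Phi}~(iii) on $[k_i,k_{i+1}]$ with $s=s_{i+1}$, and then Lemma~\ref{Lem:Phi}~(ii) and~\eqref{gbound}. This gives
\[
\Phi(k_{i+1},r_{i+1},s_{i+1})\le\Phi(k_i,r_i,s_i)+\int_{k_i}^{k_{i+1}}\Big(g(1)-\frac{g(s_{i+1})}{k^2}\Big)\,r'\,dk\,.
\]
By Lemma~\ref{Lem:Phi}~(i), $\Phi(k_1,r_1,s_1)\le g(1)/(2N)$. We sum over $i$ and let $N\to\infty$. Since $g$ is continuous,
\begin{align}
\Phi\big(\kappa,\tfrac12,\tfrac12\big)&\le g(1)\int_1^\kappa\Big(1-\frac1{k^2}\Big)\,r'\,dk+\int_1^\kappa\frac{G(1-r)}{k^2}\,r'\,dk\nonumber\\
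&\le\frac{\kappa-1}{2\,\kappa}\,g(1)+\int_{1/2}^1G(s)\,ds\,.\label{Piece1}
\end{align}

\noindent\emph{Second piece: $r$ goes from $1/2$ to $1$, with $s=0$.} On $[\kappa,K]$, let $\psi$ be the affine function with $\psi(\kappa)=\sqrt{(\kappa-1)/2}$ and $\psi(K)=\sqrt{K-1}$, and let $r:=\psi^2/(k-1)$. The function $r$ is positive and convex, with $r(\kappa)=1/2$ and $r(K)=1$. It therefore takes its values in $(0,1]$. Moreover,
\[
(\psi')^2-r'=\Big(\psi'-\frac\psi{k-1}\Big)^2\ge0\,,
\]
so that $(\psi')^2\,g(r)\le(\psi')^2\,g(1)-r'\,G(r)$. By Lemma~\ref{Lem:Phi}~(iii), in which we drop the term involving $g(0)$,
\begin{equation}\label{Piece2}
\Phi(K,1,0)\le\Phi\big(\kappa,\tfrac12,0\big)+(K-\kappa)\,(\psi')^2\,g(1)-\int_{1/2}^1G(s)\,ds\,.
\end{equation}
Lemma~\ref{Lem:Phi}~(ii) gives $\Phi(\kappa,\frac12,0)\le\Phi(\kappa,\frac12,\frac12)$. When~\eqref{Piece1} is inserted in~\eqref{Piece2}, the two integrals of $G$ cancel, and we obtain $2\,\D_K[f]\le c(K,\kappa)\,\I[f]$.

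\smallskip\noindent\emph{Choice of $\kappa$.} If $K\ge K_0$, then $b:=(K-1)/K^2\le1/8$. Hence there is $\kappa\in(1,2]$ such that $(\kappa-1)/(2\,\kappa^2)=b$, and
\[
c(K,\kappa)=b\,\kappa+b\,(K-\kappa)=1-\frac1K\,.
\]
If $1<K<K_0$, we take $\kappa=2K/(K+1)$. With $z:=\sqrt{2\,(K+1)}$,
\[
c(K,\kappa)=\frac{K-1}{4\,K}+\frac{K+1}K\,\Big(1-\frac1z\Big)^2=1-\frac1K\,\Big(z-\frac{K+5}4\Big)\,.\qedhere
\]
\end{proof}

For $1\le K<K_0$ we have $2\le z<4$, and the inequality $\eta(K)\ge1/(K+1)$ stated in the introduction reduces to $z\,(4-z)\le4$.

\subsection{The inequalities}

Let $K\ge1$, $k>K$ and $\nu\in\SG_K$. By Lemma~\ref{Lem:SG} and Proposition~\ref{Prop:Key}, every regular density $f$ satisfies
\begin{equation}\label{Master}
2\,\E[f]\le\big(1-\eta(k)\big)\,\I[f]+\frac{\W^2(f\,\gamma,\nu)}{k-K}\,.
\end{equation}
This extends to $f=u^2$ for any $u\in\HH$. Indeed, choose $\varphi_n\in C_c^\infty(\R^d)$ converging to $u$ in $\mathrm H^1(\R^d,d\gamma)$ and almost everywhere. The densities $f_n:=(\varphi_n^2+1/n)/(\|\varphi_n\|^2+1/n)$ are regular, and $\limsup_n\I[f_n]\le\I[u^2]$. Fatou's lemma gives $\liminf_n\E[f_n]\ge\E[u^2]$. Finally, $(1+|x|^2)\,(f_n-u^2)\to0$ in $\mathrm L^1(\R^d,d\gamma)$ by the equivalence of norms recalled before~\eqref{Euclid}, so that $\W(f_n\,\gamma,\mu_u)\to0$.

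\medskip\noindent\emph{Theorem~\ref{Thm:Main} for $K\ge1$.} Take $\nu=\mu_u$ in~\eqref{Master} and let $k$ decrease to $K$. The inequality follows because $\eta$ is right-continuous.

\medskip\noindent\emph{Theorem~\ref{Thm:W2}.} Let $K':=K$ if $K\ge K_0$ and $K':=K+1$ if $1\le K<K_0$. For all $t>0$ we have $1/\eta(K+t)\le K'+t$. Thus~\eqref{Master} with $k=K+t$ gives
\[
4\,\|\nabla u\|^2\le(K'+t)\,\Big(4\,\delta[u]+\frac{\W^2(\mu_u,\nu)}t\Big)\,.
\]
The infimum of the right-hand side over $t>0$ is $\big(2\sqrt{K'\,\delta[u]}+\W(\mu_u,\nu)\big)^2$.

\medskip\noindent\emph{Theorem~\ref{Thm:Main} for $K<1$.} The image of $\mu_u\in\SG_K$ by $x\mapsto x/\sqrt K$ is a measure $\mu_{\tilde u}\in\SG_1$ with $\tilde u\in\HH$. By the case $K=1$, we know that $2\,\E[\tilde u^2]\le\frac12\,\I[\tilde u^2]$. The number $\rho:=d-\int|x|^2\,d\mu_{\tilde u}$ is nonnegative, and~\eqref{Euclid} gives
\begin{align*}
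2\,\E[u^2]&=2\,\E[\tilde u^2]+(1-K)\,\rho+d\,(K-1-\log K)\,,\\
K\,\I[u^2]&=\I[\tilde u^2]+(1-K^2)\,\rho+d\,(1-K)^2\,.
\end{align*}
We observe that
\[
\theta:=\frac{K-1-\log K}{(1-K)^2}=\sum_{n\ge0}\frac{(1-K)^n}{n+2}\ge\sum_{n\ge0}\frac{(1-K)^n}{2^{n+1}}=\frac1{1+K}\ge\frac12\,.
\]
A term by term comparison gives $2\,\E[u^2]\le\theta\,K\,\I[u^2]$, and $\theta\,K=1-\eta(K)$. Equality holds if $\tilde u=1$, that is, if $\mu_u=\gamma_K$.

\subsection{Optimality}\label{Sec:Opt}

Let $\eta_d(K)$ be the largest $\eta$ such that~\eqref{Improved} holds in dimension $d$ whenever $u\in\HH$ and $\mu_u\in\SG_K$. We have just seen that $\eta_d(K)=\eta(K)$ for $K<1$. As $\eta_d$ is nonincreasing and $\eta(K)\to1/2$ when $K\to1$, we also have $\eta_d(1)=1/2$. For $K>1$, we add to $\gamma$ a component of small mass.

\begin{lemma}\label{Lem:Mix}
Let $h$ be an even density with $\sqrt h\in\HH$, let $p\in(0,1)$ and $f:=1-p+p\,h$. Then $\sqrt f\in\HH$,
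\[
\I[f]\le p\,\I[h]\quad\mbox{and}\quad\E[f]\ge p\,\big(\E[h]+\log p-1\big)\,.
\]
If moreover $K>1$ and $p\,h\,\gamma\le(1-1/K)\,\gamma_K$ pointwise, then $f\,\gamma\in\SG_K$.
\end{lemma}
\begin{proof}
The bound on $\I[f]$ follows from $f\ge p\,h$. The bound on $\E[f]$ follows from
\[
f\log f\ge(1-p)\log(1-p)+p\,h\log(p\,h)\ge-\,p+p\,h\log(p\,h)\,.
\]
Since $f$ is even, the last assumption gives
\[
\ig{e^{\xi\cdot x}f}-1=\ig{\big(\cosh(\xi\cdot x)-1\big)\,f}\le e^{|\xi|^2/2}-1+\Big(1-\frac1K\Big)\big(e^{K|\xi|^2/2}-1\big)\,.
\]
The right-hand side is at most $e^{K|\xi|^2/2}-1$, because $K\,(e^t-1)\le e^{Kt}-1$.
\end{proof}

Under all the assumptions of the lemma, and if $h\not\equiv1$, we deduce that
\begin{equation}\label{Test}
1-\eta_d(K)\ge\frac{2\,\big(\E[h]+\log p-1\big)}{\I[h]}\,.
\end{equation}
Let $K_\star\approx4.92$ be the unique solution in $(1,\infty)$ of $\log K=2\,(1-1/K)$.

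\begin{proposition}\label{Prop:Upper}
For all $d\ge1$ and $K>1$, we have $\eta_d(K)\le1/K$. If $1<K<K_\star$, then
\begin{equation}\label{Upper}
\limsup_{d\to\infty}\eta_d(K)\le1-\frac{(\log K)^2}{4\,(\log K-1+1/K)}<\frac1K\,.
\end{equation}
\end{proposition}
\begin{proof}
Fix a unit vector $\mathsf e$ and a smooth radial function $\chi$, supported in the unit ball, with $\int\chi^2\,dx=1$. For $a>1$, define the density $h_a$ by
\begin{equation}\label{Bumps}
h_a(x)\,\gamma(x)=\tfrac12\,\chi(x-a\,\mathsf e)^2+\tfrac12\,\chi(x+a\,\mathsf e)^2\,.
\end{equation}
By~\eqref{Euclid}, the quantities $\I[h_a]-a^2$ and $2\,\E[h_a]-a^2$ do not depend on $a$. Lemma~\ref{Lem:Mix} applies with $p=c_0\,e^{-(a+1)^2/(2K)}$, for some $c_0>0$ independent of $a$. As $a\to\infty$, the right-hand side of~\eqref{Test} tends to $1-1/K$. This proves the first claim.

Next, fix $v>K$. Let $R:=\sqrt{v\,d}+d^{1/4}$ and $\zeta(x):=\min\{1,(R-|x|)_+\}$. Define the density $h$ by $h\,\gamma=\zeta^2\,\gamma_v/Z$, where $Z$ is a normalization constant. Under $\gamma_v$, the variable $|x|^2$ has mean $v\,d$ and variance $2\,v^2d$. Hence, as $d\to\infty$, we have $Z\to1$ and $M:=\int|x|^2\,h\,d\gamma=v\,d+o(d)$. From $h=Z^{-1}\,\zeta^2\,v^{-d/2}\,e^{(1-1/v)|x|^2/2}$ and $|\nabla\zeta|\le1$, we get
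\[
2\,\E[h]=\Big(1-\frac1v\Big)M-d\log v+O(1)\,,\quad\sqrt{\I[h]}=\Big(1-\frac1v\Big)\sqrt M+O(1)\,.
\]
On the support of $\zeta$ we have $\gamma_v/\gamma_K\le(K/v)^{d/2}\,e^{(1/K-1/v)R^2/2}$. So Lemma~\ref{Lem:Mix} applies with some $p$ such that
\[
-\,2\log p=d\,\Big(\frac vK-1-\log\frac vK\Big)+o(d)\,.
\]
With $L:=\log K$ and $\alpha:=1-1/K$, the right-hand side of~\eqref{Test} tends to $(\alpha-L/v)/(1-1/v)^2$. We choose $1/v=2\,\alpha/L-1$. This number is positive because $K<K_\star$, and it is smaller than $1/K$ because $L>2\,(K-1)/(K+1)$. The limit is then $L^2/(4\,(L-\alpha))$, which exceeds $\alpha$ since $(L-2\,\alpha)^2>0$.
\end{proof}

\subsection{Conclusion}

Proposition~\ref{Prop:Upper} shows that $\eta_d(K)=1/K$ for $K\ge K_0$, which completes the proof of Theorem~\ref{Thm:Main}. It also shows that the coefficient $\sqrt K$ in Theorem~\ref{Thm:W2} is optimal. If $\mu_u$ is the translate of $\gamma$ by a vector $a$, then $\delta[u]=0$, $\|\nabla u\|=|a|/2$ and $\W(\mu_u,\gamma)=|a|$. Hence the coefficient $1/2$ is optimal too.\qed

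\medskip In the remaining range $1<K<K_0$, the best dimension-free constant $\inf_d\eta_d(K)$ lies between the bounds of Theorem~\ref{Thm:Main} and Proposition~\ref{Prop:Upper}. Here are some values, rounded outward.
\[
\begin{array}{l|ccccc}
K&2&3&4&5&6\\\hline
\mbox{lower bound}&0.349&0.276&0.228&0.192&0.165\\
\mbox{upper bound}&0.379&0.302&0.245&0.200&0.167
\end{array}
\]
We conjecture that the upper bound is the true value, namely the expression in~\eqref{Upper} for $1<K<K_\star$ and $1/K$ for $K\ge K_\star$. We have no proof of this.

\section{Moment conditions}\label{Sec:More}

\subsection{Gaussian tails and compact support}

\begin{lemma}\label{Lem:Tail}
A probability measure $\mu$ which satisfies~\eqref{Tail} belongs to $\SG_K$ with $K=(1+2\log\mathrm C)/(2\,\varepsilon)$.
\end{lemma}
\begin{proof}
Since $\mu$ is centred, $\int e^{-\xi\cdot y}\,d\mu(y)\ge1$. Therefore
\[
\int_{\R^d}e^{\xi\cdot x}\,d\mu\le\Lambda(\xi):=\iint_{\R^d\times\R^d}\cosh\big(\xi\cdot(x-y)\big)\,d\mu(x)\,d\mu(y)\,.
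\]
If $|\xi|^2\le2\,\varepsilon$, then $\cosh t\le e^{t^2/2}$ and Jensen's inequality give $\Lambda(\xi)\le\mathrm C^{|\xi|^2/(2\varepsilon)}$. Otherwise, we use $|\xi|\,|x-y|\le\varepsilon\,|x-y|^2+|\xi|^2/(4\,\varepsilon)$ and $\mathrm C\ge1$ to get $\Lambda(\xi)\le\mathrm C^{|\xi|^2/(2\varepsilon)}\,e^{|\xi|^2/(4\varepsilon)}$.
\end{proof}

By Hoeffding's lemma, a centred measure supported in the ball $B(0,R)$ belongs to $\SG_{R^2}$. For such measures,~\eqref{Improved} thus holds with $\eta=1/(1+R^2)$ if $R\ge1$, and with $\eta=1/R^2$ if $R^2\ge K_0$. The constant obtained in~\cite[Section~4.2]{BDS} is about $0.293/(1+R^2)$.

\subsection{Heavier tails}

Let $\Theta:[0,\infty)\to[0,\infty)$ be nondecreasing and unbounded. For $A>0$, let $\HH_{\Theta,A}$ be the set of the functions $u\in\HH$ such that
\[
\int_{\R^d}x\,d\mu_u=0\quad\mbox{and}\quad\int_{\R^d}e^{\Theta(|x|)}\,d\mu_u\le A\,.
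\]

\begin{proposition}\label{Prop:Necessary}
Assume that $A>\int e^{\Theta(|x|)}\,d\gamma$. Then~\eqref{Improved} holds on $\HH_{\Theta,A}$ for some $\eta>0$ if and only if $\liminf_{R\to\infty}\Theta(R)/R^2>0$. More precisely, there is $c>0$ such that, whenever $R$ is large enough and $\Theta(R)\le R^2/8$, some $u\in\HH_{\Theta,A}$ satisfies
\begin{equation}\label{Example}
\delta[u]\le\Theta(R)\,e^{-\Theta(R)}\quad\mbox{and}\quad\|\nabla u\|^2\ge c\,R^2\,e^{-\Theta(R)}\,.
\end{equation}
\end{proposition}
\begin{proof}
If the lower limit is positive, then $\int e^{2\varepsilon|x|^2}d\mu_u$ is bounded on $\HH_{\Theta,A}$ for some $\varepsilon>0$. As $|x-y|^2\le2\,|x|^2+2\,|y|^2$, Condition~\eqref{Tail} holds, and so does~\eqref{Improved}.

The converse follows from~\eqref{Example}, which we now prove. Let $c_0:=\min\{1,A-\int e^{\Theta(|x|)}d\gamma\}$ and $p:=c_0\,e^{-\Theta(R)}$. With $h_a$ as in~\eqref{Bumps}, the function $u:=\sqrt{1-p+p\,h_{R-1}}$ belongs to $\HH_{\Theta,A}$. By Lemma~\ref{Lem:Mix} and~\eqref{LSI}, as $R\to\infty$,
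\[
4\,\delta[u]\le p\,\big(2\,\Theta(R)+O(1)\big)\,,\quad4\,\|\nabla u\|^2\ge2\,\E[u^2]\ge p\,\big((R-1)^2-2\,\Theta(R)-O(1)\big)\,.
\]
This gives~\eqref{Example} with $c=c_0/8$.
\end{proof}

In particular, an exponential moment bound does not imply~\eqref{Improved}. The next result shows that~\eqref{Example} is the worst possible behaviour, up to the value of $c$.

\begin{proposition}\label{Prop:Rates}
Assume that, for some $R_0>0$, the functions $\Theta(R)/R^2$ and $R^2\,e^{-\Theta(R)}$ are positive and nonincreasing on $[R_0,\infty)$. There is a constant $C$, which depends on $\Theta$, $R_0$ and $A$ but not on $d$, such that for all $u\in\HH_{\Theta,A}$ and $R\ge R_0$,
\[
\delta[u]\le\Theta(R)\,e^{-\Theta(R)}\quad\Longrightarrow\quad\|\nabla u\|^2\le C\,R^2\,e^{-\Theta(R)}\,.
\]
\end{proposition}
\begin{proof}
Let $X$ have law $\mu_u$, let $Y:=X\,\mathbf 1_{\{|X|\le R\}}$, and let $\nu$ be the law of $Y-\mathbb EY$. Since $X$ is centred,
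\[
\W^2(\mu_u,\nu)\le\mathbb E\,|X-Y|^2\le A\,R^2\,e^{-\Theta(R)}\,.
\]
Set $2\,\varepsilon:=\Theta(R)/R^2$. For $0\le t\le R$ we have $2\,\varepsilon\,t^2\le\Theta(\max\{t,R_0\})$, so that $\mathbb E\,e^{2\varepsilon|Y|^2}\le B:=A+e^{\Theta(R_0)}$. Thus $\nu$ satisfies~\eqref{Tail} with $\mathrm C=B^2$. By Lemma~\ref{Lem:Tail}, $\nu\in\SG_K$ with $K=(1+4\log B)\,R^2/\Theta(R)$. Theorem~\ref{Thm:W2}, applied with $\max\{K,1\}$, gives
\[
\|\nabla u\|^2\le2\,(K+2)\,\delta[u]+\frac A2\,R^2\,e^{-\Theta(R)}\,.
\]
The result follows, because $R^2/\Theta(R)\ge R_0^2/\Theta(R_0)$.
\end{proof}

For a small deficit, we can choose a large $R$ such that $\delta[u]=\Theta(R)\,e^{-\Theta(R)}$. With $\Theta(R)=\theta\,R$, $\theta>0$, and with $\Theta(R)=q\,\max\{\log R,0\}$, $q>2$, this gives the two estimates in~\eqref{Rates}. Their optimality follows from~\eqref{Example}.

\end{document}
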